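# Poisson statistics for Coulomb and Riesz gases in the whole weak-coupling regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Coulomb gases in every dimension $d\ge2$, the one-dimensional log-gas, and Riesz gases with $d-2<s<d$, in a general $C^2$ potential. For $\beta N\to\infty$, we prove that the microscopic point process in the bulk converges to the Poisson process with the equilibrium density if and only if $\beta N^{s/d}\to0$. The convergence holds in total variation, and we determine the exact order of the distance to a Poisson process. For log-gases and the three-dimensional Coulomb gas, the Poisson approximation holds on a ball exactly when its radius is small compared with the Debye length. These results follow from pointwise estimates on the correlation functions that are uniform in $N$ and not restricted to the bulk.

## 1. Introduction

### 1.1 Setting

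Let $d\ge1$, $\max(d-2,0)\le s<d$ and $\alpha=d-s\in(0,2]$. Put $g(x)=|x|^{-s}$ if $s>0$ and $g(x)=-\log|x|$ if $s=0$. The Coulomb case is $\alpha=2$. Fix $V\in C^2(\mathbb R^d)$ with $V(x)/\log|x|\to+\infty$ at infinity. We study

$$\mathbb P(dx_1\cdots dx_N)\propto\exp\Big(-\beta\sum_{i<j}g(x_i-x_j)-\beta N\sum_iV(x_i)\Big)dx_1\cdots dx_N .$$

Set

$$\theta=\beta N,\qquad \Gamma=\beta N^{s/d},\qquad \ell_D=\theta^{-1/\alpha},$$

and assume throughout that $\theta\ge1$. Here $\Gamma$ is the coupling between neighbouring particles and $\ell_D$ is the Debye length.

We use two standard objects [L, S]. The *thermal equilibrium measure* $\mu_\theta$ is a positive, bounded, continuous probability density with finite moments of all orders, and it satisfies

$$g*\mu_\theta+V+\theta^{-1}\log\mu_\theta=\text{const}.\tag{1.1}$$

The *equilibrium measure* $\mu_V$ is the unique compactly supported probability measure of finite energy such that, for some $c_V$, we have $g*\mu_V+V\ge c_V$ with equality on its support, both up to sets of capacity zero.

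We call $z$ a *bulk point* if $\mu_V$ has a positive continuous density near $z$. In the Coulomb case, these are the interior points of $\operatorname{supp}\mu_V$ at which $\Delta V>0$.

The microscopic process at $z$ is $Q_{z,N}=\sum_i\delta_{N^{1/d}(x_i-z)}$. The correlation function $\rho_k$ is $N!/(N-k)!$ times the density of $(x_1,\dots,x_k)$. For a Borel set $W$, let $\mathsf d(W)$ be the total variation distance between the law of $\sum_i\delta_{x_i}$ restricted to $W$ and the Poisson process of intensity $N\mu_\theta\mathbf 1_W$.

### 1.2 Previous results

* For $\beta N$ bounded, Lambert [L] proved Poisson convergence for general interactions. For the one-dimensional log-gas see [BP, NT].
* Padilla-Garza, Peilen and Thoma [PPT] proved weak Poisson convergence in the bulk of the planar Coulomb gas for $N^{-1}\ll\beta\ll(\sqrt N\log N)^{-1}$. Their relative error for $\rho_k$ is $O(\beta\sqrt N\log N)$.
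* Thoma [T] proved that in the plane, for any $\beta\to0$, limit points are *mixed* Poisson processes. He conjectured that they are Poisson with the equilibrium density, and that a similar result holds for $d\ge3$. For results after averaging over the centre $z$, see [Le, AS].
* Dworaczek Guera, Lambert and Peilen [DLP] found a transition at scale $\ell_D$ in the central limit theorem for smooth linear statistics of one-dimensional log-gases. They assume an analytic one-cut potential and $N^{-1+\kappa}\ll\beta\ll(\log N)^{-1-\kappa}$. They describe intermediate temperatures for general $(d,s)$ as largely open.
* Boursier and Leblé [BL] establish a fluid phase for the planar one-component plasma, with Debye–Hückel asymptotics of its two-point function as $\beta\downarrow0$. We have seen only an excerpt of that preprint. It may overlap with the planar bulk case below, and we claim no priority for the planar two-point asymptotics.

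The classical work on Debye screening [BF, I] treats regularized grand-canonical systems in three dimensions.

### 1.3 New results

**Theorem 1.** Let $N\to\infty$ with $\beta N\to\infty$, and let $z$ be a bulk point.

(a) $Q_{z,N}$ converges weakly to the Poisson process of intensity $\mu_V(z)$ if and only if $\Gamma\to0$.

(b) If $\Gamma\to0$, then for every bounded Borel set $W_0$ of positive measure,

$$\mathsf d(z+N^{-1/d}W_0)\asymp\begin{cases}\Gamma,&s>0,\\ \Gamma\log(1/\Gamma),&s=0.\end{cases}$$

(c) If $\Gamma\to0$ and $2s<d$, then $\mathsf d(B(z,r_N))\to0$ if and only if $r_N/\ell_D\to0$.

In the plane, (a) replaces the condition $\beta\sqrt N\log N\to0$ of [PPT] by the necessary and sufficient condition $\beta\to0$. It also proves Thoma's conjecture for $\beta N\to\infty$ at bulk points, in every dimension.

The next two theorems hold at finite $N$. Put

$$\eta=\Gamma^{d/\alpha}\ \ (2s<d),\qquad \eta=\Gamma^2\log(1/\Gamma)\ \ (2s=d),\qquad \eta=\Gamma^{d/s}\ \ (2s>d).$$

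* If $s>0$, the only *region* is $B=\mathbb R^d$. Set $\varepsilon(B)=\eta+1/N$ and $g_D=g$.
* If $s=0$, a *region* is a closed ball $B$ of radius $L\ell_D$ with $L\ge e$. Set $\varepsilon(B)=\beta\log L+1/(N\mu_\theta(B))$ and $g_D(x)=\log(\ell_D/|x|)$.

There are constants $c,C>0$, depending only on $d,s,V$, such that the following hold whenever $\Gamma\le c$.

**Theorem 2.** If $B$ is a region, $k\varepsilon(B)\le c$, and $y_1,\dots,y_k\in B$ are distinct, then

$$\Big|\log\frac{\rho_k(y_1,\dots,y_k)}{\prod_iN\mu_\theta(y_i)}+\beta\sum_{i<j}g_D(y_i-y_j)\Big|\le Ck^2\varepsilon(B).$$

**Theorem 3.** If every point of a Borel set $W$ lies in some region with $\varepsilon(B)\le\varepsilon\le c$, then

$$\mathsf d(W)\le C\sqrt{\varepsilon N\mu_\theta(W)}.$$

For $s>0$ these estimates are uniform on all of $\mathbb R^d$, including the edge and the exterior of $\operatorname{supp}\mu_V$. For example, apply Theorem 3 to $W=\{|x|>r\}$ with $N\mu_\theta(W)$ fixed. It shows that $N\mu_\theta(\{|x|>\max_i|x_i|\})$ converges to a standard exponential variable whenever $\Gamma\to0$. This is the Gumbel law for the farthest particle.

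For the planar Coulomb gas, $\log\mu_\theta+\theta V$ is subharmonic by (1.1). The mean value and Jensen inequalities give $\varepsilon(B(y,e\ell_D))\le C\beta/\mu_\theta(y)$ for $y$ in a fixed compact set. So wherever $\mu_\theta$ is bounded below, including in the edge layer, the error in Theorem 2 is $O(k^2\beta)$.

We do not treat $s<d-2$.

### 1.4 Method

For the upper bound, we move a particle to a random point of its own Debye–Hückel screening cloud. This variant of isotropic averaging (developed by Leblé and Thoma, see [T]) reduces the bound to the inequality $ue^{-u}\le e^{-1}$.

For the lower bound, we insert a *negative* test charge and maximize the partition function over its position. At the maximum, the particle density cannot be depleted. Convexity and the upper bound turn this fact at one point into an estimate at every point.

## 2. Potential theory

We identify densities with measures and write $\nu(F)=\int F\,d\nu$. Balls are closed. Let $g_0=g\mathbf 1_{B(0,1)}\ge0$. Let $\lambda(x)=\log(1+|x|)$ if $s=0$, and $\lambda=0$ if $s>0$. The function $\lambda$ is subadditive, and

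$$-\lambda\le g\le g_0+1-\lambda,\qquad g(x)-g(x+y)\le g_0(x)+1+\lambda(y).\tag{2.1}$$

Call a function $u$ *tame* if it is bounded and $\int(1+\lambda)|u|<\infty$. Splitting $g=g_0+(g-g_0)$ and using dominated convergence shows that $g*u$ is then continuous, and that

$$g*u(x)+\lambda(x)\int u\longrightarrow0\qquad(|x|\to\infty).\tag{2.2}$$

Fix a continuous radial probability density $\phi$ supported in $B(0,1/2)$. We also fix a tame radial probability density $\omega$, bounded below on $B(0,1)$.

* If $\alpha=2$, then $\omega$ is uniform on $B(0,1)$. By Newton's theorem, $g*\omega\le g$ with equality outside this ball.
* If $\alpha<2$, then $\omega\propto(1+|x|^2)^{-(d+\alpha)/2}$. In this case $g*\omega=(1+|x|^2)^{-s/2}$ for $s>0$, and $g*\omega=-\frac12\log(1+|x|^2)$ for $s=0$.

The last identities are classical. Stereographic projection reduces them to the constancy of the potential of the uniform measure on a sphere. The normalization follows by inversion in the integral at $x=0$.

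In both cases $f=g-g*\omega$ satisfies $0\le f\le g_0+C$ and $0<\int(1+\lambda)f<\infty$. Put $\omega^r=r^{-d}\omega(\cdot/r)$. For $r\le1$,

$$\int_{|y|\le1}|y|^2\omega^r+\int_{|y|>1}(1+\lambda)\,\omega^r\le Cr^\alpha.\tag{2.3}$$

Also $g-g*\omega^r=r^{-s}f(\cdot/r)\ge0$. Hence, if $u$ is tame and continuous at $y$,

$$\lim_{r\to0}r^{-\alpha}(g*u-\omega^r*g*u)(y)=\|f\|_1\,u(y).\tag{2.4}$$

We write $\phi_x=\phi(\cdot-x)$ and $\omega_x=\omega(\cdot-x)$.

**Lemma 4.** Let $\tau=u-q\delta_x$ with $u$ tame and $q\ge0$.

(a) If $\tau(\mathbb R^d)>0$, then $g*\tau$ attains its supremum. For $s>0$ this supremum is positive.

(b) If $g*\tau$ attains its supremum at $y$ and $u$ is continuous at $y$, then $u(y)\ge0$.

*Proof.* (a) The function $g*\tau$ is upper semicontinuous. At infinity it tends to $-\infty$ if $s=0$ and to $0$ if $s>0$. In the second case, as $r\to\infty$,

$$r^s\int(g*\tau)\,\omega^r=\int(g*\omega)(w/r)\,\tau(dw)\to(g*\omega)(0)\,\tau(\mathbb R^d)>0.$$

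(b) We have $0\le(g*\tau-\omega^r*g*\tau)(y)\le(g*u-\omega^r*g*u)(y)$. Apply (2.4). ∎

**Lemma 5.** There is $M\ge1$ with $\mu_\theta\le M$ for all $\theta\ge1$. If $z$ is a bulk point, then $\mu_\theta(x)\to\mu_V(z)$ as $\theta\to\infty$ and $x\to z$.

*Proof.* Let $h=g*\mu_\theta$. By (2.1) and (2.2),

$$(h+V)(x)-\inf(h+V)\ge(h+V)(x)-\phi(h+V)\ge V(x)-\lambda(x)-C.$$

By (1.1), the maximum points of $\mu_\theta$ therefore lie in a fixed compact set. Moreover $\mu_\theta\le\|\mu_\theta\|_\infty\Theta$, where $\Theta=e^{-(V-\lambda-C)_+}$.

Let $x$ be a maximum point. Bound $h(x)-h(x+y)$ by $V(x+y)-V(x)$ for $|y|\le1$, and by $g_0*\mu_\theta(x)+1+\lambda(y)$ for $|y|>1$. The symmetry of $\omega$, (2.3) and (2.4) give, for every $t>0$,

$$\|\mu_\theta\|_\infty\le C(1+g_0*\mu_\theta(x))\le C\Big(1+t+\|\mu_\theta\|_\infty\int(g_0-t)_+\Big).$$

Taking $t$ large proves the first claim.

Suppose that $\mu_\theta/\Theta\to\mu_\infty/\Theta$ weak-$*$ in $L^\infty$ along a sequence $\theta\to\infty$. Then $\mu_\infty$ is a probability density. The functions $(g(x-\cdot)+\lambda(x))\Theta$ depend continuously on $x$ in $L^1$, and tend to $0$ in $L^1$ as $|x|\to\infty$. They therefore form a precompact family, so $g*(\mu_\theta-\mu_\infty)\to0$ uniformly. By (1.1) and $\mu_\theta\le M$, the measure $\mu_\infty$ is carried by the minimum set of $g*\mu_\infty+V$. Hence $\mu_\infty=\mu_V$.

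Thus $e_\theta=g*(\mu_\theta-\mu_V)$ satisfies $b:=\|e_\theta\|_\infty^{1/2}\to0$. In a fixed neighbourhood of $z$ we have $\log\mu_\theta=-\theta e_\theta+\text{const}$.

Let $x'$ minimize $e_\theta+b|\cdot-x|^2$. Then $|x'-x|^2\le2b$ and $e_\theta(x')\le e_\theta(x)$. Applying (2.3) and (2.4) at $x'$ as above gives

$$\mu_\theta(x)\le\mu_\theta(x')\le\mu_V(x')+Cb.$$

Maximizing $e_\theta-b|\cdot-x|^2$ gives the matching lower bound. ∎

## 3. The upper bound

### 3.1 Rescaling and external charges

Measure lengths in a unit $\ell$, and set $\mu(x)=N\ell^d\mu_\theta(\ell x)$ and $\gamma=\beta\ell^{-s}$. Identify $X=(x_1,\dots,x_n)$ with $\sum_i\delta_{x_i}$. Define

$$H(X)=\sum_{i<j}g(x_i-x_j)-X(g*\mu),\qquad \mathbb Q_n(dX)=\frac{e^{-\gamma H(X)}}{n!}\mu^{\otimes n}(dX),\qquad h_X=g*(X-\mu).$$

By (1.1), the rescaled gas has law proportional to $\mathbb Q_N$.

In this section the *background* $\mu$ may be any nonzero bounded density $\mu\ge0$ with finite moments. An *external charge* $\nu$ is a finite sum of unit point masses plus a tame function, such that $n=\mu(\mathbb R^d)-\nu(\mathbb R^d)$ is a nonnegative integer. Put

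$$Z(\nu)=\int e^{-\gamma\nu(h_X)}\,d\mathbb Q_n,\qquad \mathbb P_\nu=\frac{e^{-\gamma\nu(h_X)}\mathbb Q_n}{Z(\nu)},\qquad \mathbb Q'_\nu=\frac{e^{-\gamma\nu(h_X)}\mathbb Q_{n-1}}{Z(\nu)},$$

the last for $n\ge1$. The densities of these measures with respect to powers of $\mu$ grow at most polynomially, so $0<Z(\nu)<\infty$.

Let $U_X=h_X+g*\nu$. By symmetry, for $\Phi\ge0$,

$$\mathbb E_\nu\sum_i\Phi(x_i,X-\delta_{x_i})=\iint\Phi(y,X)\,e^{-\gamma U_X(y)}\,\mu(dy)\,\mathbb Q'_\nu(dX).\tag{3.1}$$

In particular, the one-point function of $\mathbb P_\nu$ is $A_\nu\mu$, where

$$A_\nu(x)=\int e^{-\gamma U_X(x)}d\mathbb Q'_\nu=e^{-\gamma g*\nu(x)}\,T_\nu(x),\qquad T_\nu(x)=\frac{Z(\nu+\delta_x)}{Z(\nu)}.\tag{3.2}$$

We set $A_\nu=T_\nu=0$ when $n\le0$.

Unless stated otherwise, we assume

$$\gamma\le1,\qquad\gamma\|\mu\|_\infty\le\delta\le\delta_0:=(2+2\|g_0\|_1)^{-1}.\tag{D}$$

In the rescaled estimates of Sections 3–5, constants depend only on $d$ and $s$. In particular they do not depend on $\delta$.

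In these units, a region is a ball of radius $L\ge e$ if $s=0$. If $s>0$ it is $\mathbb R^d$, and we put $L=e$. Define

$$v=\min(1,\gamma g_0),\qquad \varepsilon_B=\int g_0v+\gamma\log L+\frac1{\mu(B)}\ \ge\ \gamma.$$

Since $v$ is an increasing function of $g_0$, we have $g_0(x)v(y)\le(g_0v)(x)+(g_0v)(y)$. Hence

$$g_0*v\le2\varepsilon_B.\tag{3.3}$$

We will use two more facts repeatedly. First, $\lambda(x-y)\le2\log L$ for $x,y\in B$. Second, increasing the radius of $B$ by $|w|$ increases $\varepsilon_B$ by at most $\gamma\lambda(w)$.

### 3.2 The screening cloud

**Lemma 6.** Let $B$ be a region with $\mu(B)>1$, and let $x\in B$. There are a probability measure $\sigma=a\mu$ and a constant $\kappa\ge0$ such that

$$F:=g*(\delta_x-\sigma)+\kappa\ge0,\qquad a=\min(1,\gamma F)\quad\text{on }\mathbb R^d.$$

With $t=22\varepsilon_B$, they satisfy

$$\gamma g(\cdot-x)-t\le\gamma F\le t+\gamma g_0(\cdot-x),\qquad\gamma\sigma(F)\le t.\tag{3.4}$$

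*Proof.* **Existence.** The set $\{0\le a\le1,\ \mu(a)=1\}$ is nonempty and weakly compact in $L^2(\mu)$. On it, minimize

$$\tfrac12\mu(a^2)+\tfrac\gamma2\int g*(a\mu)\,a\,d\mu-\gamma\,g*(a\mu)(x).$$

The last two terms are weakly continuous by dominated convergence, so a minimizer $a$ exists. With $F_0=g*(\delta_x-a\mu)$, it satisfies $\int(a-\gamma F_0)(a'-a)\,d\mu\ge0$ for every competitor $a'$.

Choose $\kappa\in\mathbb R$ so that $a'=\min(1,\gamma(F_0+\kappa)_+)$ has $\mu(a')=1$. Pointwise, $(a'-\gamma F_0-\gamma\kappa)(a-a')\ge0$. Integrating and adding the two inequalities gives $\mu((a-a')^2)\le0$. We may therefore take $a=a'$ everywhere.

**Positivity.** Let $G$ be the standard Gaussian density and let $0<b<1/2$. The measure $\tau=\sigma-bG-(1-2b)\delta_x$ has mass $b>0$, and

$$\kappa-g*\tau=(1-2b)F+bJ,\qquad J=2\kappa+g*(G-2\sigma).$$

By (2.2), $J$ is bounded below. By Lemma 4(a), the left side has a minimum point $y$.

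If $F(y)<0$, then $\sigma$ vanishes near $y$. The density of $\tau$ there is $-bG<0$, contradicting Lemma 4(b). Thus $F(y)\ge0$, and so $(1-2b)F+bJ\ge b\inf J$ everywhere. Letting $b\to0$ gives $F\ge0$. Since $F\to\kappa$ at infinity, also $\kappa\ge0$.

**Bounds.** Put $q=\gamma\|g_0*\sigma\|_\infty<\infty$. There is $y_0\in B$ with $a(y_0)\le1/\mu(B)<1$, and hence $\gamma F(y_0)\le1/\mu(B)$. By (2.1), for every $y$,

$$F(y)-F(y_0)\le g_0(y-x)+2+2\lambda(y_0-x)+g_0*\sigma(y_0).$$

Thus $\gamma F\le t_0+\gamma g_0(\cdot-x)$ with $t_0=6\varepsilon_B+q$, and so $a\le t_0+v(\cdot-x)$. By (D) and (3.3),

$$q\le\delta(t_0\|g_0\|_1+2\varepsilon_B)\le t_0/2+\varepsilon_B.$$

It follows that $t_0\le14\varepsilon_B$ and $q\le8\varepsilon_B$. Finally, $\gamma\sigma(F)\le t_0+q$ and $\gamma F\ge\gamma g(\cdot-x)-\gamma-q$. ∎

**Proposition 7.** With $x,F,a,\sigma$ as in Lemma 6, every external charge $\nu$ satisfies

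$$\log A_\nu(x)\le\gamma(\mu-\nu)(F)+\sigma(a)-1=\gamma\sigma(F)-\gamma\nu(F).\tag{3.5}$$

*Proof.* Under $\mathbb Q'_\nu$, the measure $X+\nu-\mu$ has mass $-1$. Hence

$$U_X(x)=\sigma(U_X)+(X+\nu-\mu)(F)+\kappa .$$

Use $\kappa\ge0$ and $\gamma F\ge a$, and apply Jensen's inequality to $a+\gamma U_X$ under $\sigma$. This gives

$$e^{-\gamma U_X(x)}\le e^{\gamma(\mu-\nu)(F)+\sigma(a)}\int a(y)\,e^{-a(y)-X(a)}\,e^{-\gamma U_X(y)}\,\mu(dy).$$

By (3.1), integrating the last integral against $\mathbb Q'_\nu$ gives $\mathbb E_\nu[X(a)e^{-X(a)}]\le e^{-1}$. This proves the inequality. The equality follows from the pointwise identity $\gamma F+a^2-a=a\gamma F$. ∎

The inequality in (3.5) involves the coupling only through $\gamma F\ge a$. It therefore remains true, without (D) for $\gamma$, if the cloud is constructed with a smaller coupling $\gamma_0\le\gamma$.

## 4. The lower bound

In this section $\mu$ is strictly positive and has mass $N$. A *$(k,B)$-charge* is a sum $\nu=\sum_i\delta_{y_i}-\sum_j\phi_{w_j}$ with fewer than $k$ terms in total, and with all $y_i,w_j$ in the region $B$.

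By (3.4), (3.5) and $F\ge0$, such a charge satisfies

$$\log A_\nu(w)\le Ck\,\big(\varepsilon_B+\gamma\lambda(w-y)\big)\qquad(y\in B,\ w\in\mathbb R^d),\tag{4.1}$$

provided $\mu(B)>1$. Here we have enlarged $B$ so that it contains $w$.

**Proposition 8.** If $\delta=\delta(d,s)$ is small enough, then $T_\nu(y)\ge1-Ck\varepsilon_B$ for every $(k,B)$-charge $\nu$ and every $y\in B$.

*Proof.* Let $D\ge0$ be the least constant such that $1-T_\nu(y)\le Dk\varepsilon_B$ for all such $k,B,\nu,y$. It is finite, since $T_\nu\ge0$ and $\varepsilon_B\ge\gamma$. Put $D_1=1+\delta D$. We will prove that $D\le CD_1$. For small $\delta$ this gives $D\le2C$.

**Step 0: an integrated bound.** Suppose $0\le\chi\le g_0+C$ and $\int(1+\lambda)\chi\le C$. For a $(k,B)$-charge $\nu$ and $y\in B$, we claim that

$$\gamma\int\chi(w-y)\,(1-A_\nu(w))_+\,\mu(dw)\le CD_1k\varepsilon_B.\tag{4.2}$$

By (3.2), $(1-A_\nu)_+\le(1-T_\nu)_++\min(1,(\gamma g*\nu)_+)$. Apply the definition of $D$ in an enlarged region, together with (2.1) and (2.2). We obtain

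$$(1-A_\nu(w))_+\le(D+C)k\varepsilon_B(1+\lambda(w-y))+\sum_iv(w-y_i).$$

Now (4.2) follows from $\gamma\mu\le\delta$ and $\chi*v\le C\varepsilon_B$.

Fix a $(k,B)$-charge $\nu_0$ and a point $y_0\in B$. Translate so that $B$ is centred at $0$. Set

$$\varepsilon=\varepsilon_B,\qquad\nu=\nu_0+\delta_{y_0},\qquad K=C_1D_1k,$$

where $C_1=C_1(d,s)\ge2$ is chosen in Step 4. It suffices to prove $1-T_{\nu_0}(y_0)\le CK\varepsilon$. This is trivial if $K\varepsilon\ge1/2$, so assume $K\varepsilon<1/2$. Then $N\ge\mu(B)>4k$, and all particle numbers below are positive.

**Step 1: a maximum exists.** Let $\pi=\mu\mathbf 1_B/\mu(B)$, so that $\pi\le\varepsilon\mu$. Define

$$\Psi(x)=\log Z(\nu-\phi_x)+K\gamma\,g*\phi*\pi(x).$$

Let $\mathbb P^\circ$ be the normalization of $e^{-\gamma\nu(h_X)}\mathbb Q_n$ for $n=N-\nu(\mathbb R^d)+1$. Up to an additive constant, $\Psi$ equals

$$\Psi^\circ(x)=\log\mathbb E^\circ\exp\big(\gamma\,g*\phi*(X-\mu+K\pi)(x)\big).$$

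The measure $X-\mu+K\pi$ has mass $q=K+1-\nu(\mathbb R^d)>0$. Also $|g*\phi(x-w)+\lambda(x)|\le C+\lambda(w)$. By (2.2) and dominated convergence, $\Psi^\circ$ is continuous and $\Psi^\circ+\gamma q\lambda\to0$ at infinity.

If $s=0$, then $\Psi^\circ\to-\infty$. If $s>0$, then $\Psi^\circ\to0$, while $\sup\Psi^\circ>0$ by Jensen's inequality and Lemma 4(a). In both cases $\Psi$ has a global maximum point $x_*$.

**Step 2: no depletion at the maximum.** Put $\nu_*=\nu-\phi_{x_*}$ and

$$u=\phi*\big((A_{\nu_*}-1)\mu+K\pi\big).$$

The function $u$ is tame and continuous. Jensen's inequality under $\mathbb P_{\nu_*}$ gives, for all $x$,

$$0\ge\Psi(x)-\Psi(x_*)\ge\gamma\big(g*u(x)-g*u(x_*)\big).$$

By Lemma 4(b), $u(x_*)\ge0$. Since $\pi\le\varepsilon\mu$ and $\mu>0$, there is a point $y$ with

$$|y-x_*|\le\tfrac12,\qquad A_{\nu_*}(y)\ge1-K\varepsilon\ge e^{-2K\varepsilon}.\tag{4.3}$$

**Step 3: cancelling the negative charge.** Put $\varepsilon_*=\varepsilon+\gamma\lambda(x_*)$. Enlarge $B$ to a region $B_*$ containing $x_*$ and $y$, with $\varepsilon_{B_*}\le2\varepsilon_*$. Both $\nu_*$ and $\nu_*+\delta_y$ are $(k+3,B_*)$-charges.

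With $U_X=h_X+g*\nu_*$, define for tame probability densities $\tau$

$$\psi(\tau)=\log\int e^{-\gamma\tau(U_X)}\,d\mathbb Q'_{\nu_*}.$$

By Hölder's inequality, $\psi$ is convex.

By (4.1), $\log A_{\nu_*}(w)\le b(w):=Ck(\varepsilon_*+\gamma\lambda(w-y))$. Jensen's inequality under $\tau$ gives $e^{\psi(\tau)-\tau(b)}\le\tau(e^{-b}A_{\nu_*})\le1$. Therefore

$$\psi(\tau)\le Ck\varepsilon_*\qquad\text{whenever }\tau\le2\omega_y.\tag{4.4}$$

Next, $e^{-\gamma U_X(y)}\mathbb Q'_{\nu_*}=A_{\nu_*}(y)\,\mathbb P_{\nu_*+\delta_y}$, and $U_X(y)-\omega_y(U_X)=f*(X+\nu_*-\mu)(y)$. Jensen's inequality gives

$$\psi(\omega_y)\ge\log A_{\nu_*}(y)+\gamma f*\nu_*(y)-\gamma\int f(w-y)\big(1-A_{\nu_*+\delta_y}(w)\big)\mu(dw).$$

Since $f\ge0$, the middle term is at least $-Ck\gamma$. By (4.3), and by (4.2) with $\chi=f$,

$$\psi(\omega_y)\ge-2K\varepsilon-CD_1k\varepsilon_*.\tag{4.5}$$

The density $\phi_{x_*}$ is supported in $B(y,1)$, where $\omega_y$ is bounded below. So for a fixed $p=p(d,s)\in(0,1/2]$ we can write $\omega_y=p\phi_{x_*}+(1-p)\tau$, with $\tau\le2\omega_y$ a probability density. Convexity, (4.4) and (4.5) give

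$$\psi(\phi_{x_*})\ge-CK\varepsilon-CD_1k\varepsilon_*.$$

By definition,

$$\psi(\phi_{x_*})=\log Z(\nu)-\log Z(\nu_*)-\gamma\,\phi_{x_*}(g*\nu_*).$$

The last term is $O(k\varepsilon_*)$, by (2.2) for $\phi$ and $\phi*\phi$. Hence

$$\log Z(\nu_*)\le\log Z(\nu)+CK\varepsilon+C_2D_1k\,\gamma\lambda(x_*),\tag{4.6}$$

where $C_2=C_2(d,s)$ does not depend on $C_1$.

**Step 4: returning to $y_0$.** Choose $C_1=\max(2,C_2)$. We have $|\gamma g*\phi*\pi+\gamma\lambda|\le C\varepsilon$ everywhere. The second term of $\Psi(x_*)$ therefore absorbs the last term of (4.6), and $\Psi(x_*)\le\log Z(\nu)+CK\varepsilon$. Since $\Psi(y_0)\le\Psi(x_*)$ and $\gamma\lambda(y_0)\le2\varepsilon$,

$$\log Z(\nu-\phi_{y_0})\le\log Z(\nu)+CK\varepsilon.\tag{4.7}$$

Let $j=g-g*\phi$. Jensen's inequality under $\mathbb P_{\nu_0}$ gives

$$\log\frac{Z(\nu-\phi_{y_0})}{Z(\nu_0)}\ge\gamma\int j(w-y_0)\,(1-A_{\nu_0}(w))\,\mu(dw).\tag{4.8}$$

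Because $g$ is subharmonic away from $0$, the integrable function $j_+$ is supported in $B(0,1/2)$. On $B(y_0,1/2)$, (4.1) and $k\varepsilon\le1$ give $A_{\nu_0}-1\le Ck\varepsilon$.

The function $j_-$ is bounded. It has compact support if $\alpha=2$, and it is $O(|w|^{-s-2})$ with $s+2>d$ if $\alpha<2$. So (4.2) applies with $\chi=j_-$.

The right side of (4.8) is therefore at least $-CK\varepsilon$. Together with (4.7), this gives $\log T_{\nu_0}(y_0)\ge-CK\varepsilon$. Hence $1-T_{\nu_0}(y_0)\le CK\varepsilon$, as required. ∎

**Proof of Theorem 2.** Fix $\delta$ as in Proposition 8. Use the *Debye units* $\ell=(\delta/(M\theta))^{1/\alpha}$, a constant multiple of $\ell_D$. Then $\gamma\|\mu\|_\infty\le\delta$, and $\gamma$ is a constant multiple of $\Gamma^{d/\alpha}$. So (D) holds for small $\Gamma$.

The integral $\int g_0v$ has order $\gamma$, $\gamma\log(1/\gamma)$ or $\gamma^{\alpha/s}$, according as $2s<d$, $2s=d$ or $2s>d$. Thus $\int g_0v\asymp\eta$ and $\varepsilon_B\asymp\varepsilon(B)$.

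With $\nu_j=\sum_{i<j}\delta_{y_i}$, the definitions give, in these units,

$$\frac{\rho_k(y_1,\dots,y_k)}{\prod_j\mu(y_j)}=\prod_jA_{\nu_j}(y_j)=e^{-\gamma\sum_{i<j}g(y_i-y_j)}\prod_jT_{\nu_j}(y_j).\tag{4.9}$$

By (3.4) and (3.5), $\log T_{\nu_j}(y_j)\le22j\varepsilon_B$. By Proposition 8, $\log T_{\nu_j}(y_j)\ge-Cj\varepsilon_B$ when $j\varepsilon_B$ is small. Sum over $j$ and undo the scaling. For $s=0$, replacing $\ell$ by $\ell_D$ in the logarithm costs $O(k^2\beta)$. ∎

## 5. Poisson approximation

### 5.1 The conditional intensity

This subsection is valid in any units and does not use (D). Let $W$ be a Borel set with $0<m:=\mu(W)<N$. Let $\xi$ be the restriction of the gas to $W$, with $|\xi|$ points. Let $\Pi$ denote the law of, and expectation under, the Poisson process of intensity $\mu\mathbf 1_W$.

The law of $\xi$ has $\Pi$-density

$$\Lambda(\xi)=\frac{e^m}{Z(0)\,(N-|\xi|)!}\int_{(W^c)^{N-|\xi|}}e^{-\gamma H(\xi+X)}\mu^{\otimes(N-|\xi|)}(dX)$$

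for $|\xi|\le N$, and $\Lambda=0$ otherwise. For $x\in W$ and $|\xi|\le N$, put $r(x,\xi)=\Lambda(\xi+\delta_x)/\Lambda(\xi)$. Comparison with (3.2) shows that

$$r(x,\xi)=A_\nu(x)\ \text{ for the background }\mu\mathbf 1_{W^c}\text{ and the charge }\nu=\xi-\mu\mathbf 1_W.\tag{5.1}$$

Direct integration gives the Georgii–Nguyen–Zessin identities

$$\mathbb E\,r(x,\xi)=\frac{\rho_1(x)}{\mu(x)},\qquad \mathbb E\big[|\xi|\Phi(|\xi|-1)\big]=\int_W\mathbb E\big[r(x,\xi)\Phi(|\xi|)\big]\mu(dx).\tag{5.2}$$

We use two standard bounds:

$$\mathsf d(W)^2\le\int_W\mathbb E(r(x,\xi)-1)^2\,\mu(dx),\qquad \mathsf d(W)\le\int_W\mathbb E|r(x,\xi)-1|\,\mu(dx).\tag{5.3}$$

For the first, Cauchy–Schwarz gives $\mathsf d(W)^2\le1-(\Pi\sqrt\Lambda)^2=\operatorname{Var}_\Pi\sqrt\Lambda$. Apply the Poisson Poincaré inequality [LP, Ch. 18],

$$\operatorname{Var}_\Pi G\le\int_W\Pi\big[(G(\xi+\delta_x)-G(\xi))^2\big]\mu(dx),$$

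to $G=\sqrt\Lambda$, and use $|\sqrt r-1|\le|r-1|$.

For the second (cf. [SS]), let $(\xi_t)$ be the stationary process in which points are born at rate $\mu\mathbf 1_W$ and live for unit time. Then $\xi_0$ and $\xi_1$ are independent with law $\Pi$. So $2\mathsf d(W)=\Pi|\Lambda-1|$ is at most the mean of $|\Lambda(\xi_1)-\Lambda(\xi_0)|$. Bound this by the sum of the absolute jumps. Births and deaths each contribute $\int_W\mathbb E|r-1|\,d\mu$ in expectation.

### 5.2 Proof of Theorem 3

Work in Debye units. After changing $\varepsilon$ by a constant factor, each point of $W$ lies in a region with $\varepsilon_B\le\varepsilon\le c$. We may assume $0<m\varepsilon\le1/2$, since otherwise the claim is trivial.

Proposition 8, (4.9), and (3.5) with $F\ge0$ give, on $W$,

$$|\rho_1/\mu-1|\le C\varepsilon,\qquad\rho_2\le(1+C\varepsilon)\,\mu\otimes\mu.\tag{5.4}$$

The second bound does not require the two points to lie in the same region.

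Fix $x\in W$ and its region $B$. Since $\mu(B\setminus W)\ge\mu(B)/2$, Lemma 6 applies to the background $\mu\mathbf 1_{W^c}$, and (3.4) holds with $t=44\varepsilon\le1/2$. The resulting $F$ and $a$ do not depend on $\xi$. Put

$$I=\int_Wa\,d\mu,\qquad S=\xi(a)-I.$$

By (3.4), $0\le\gamma F-a=(\gamma F-1)_+\le2\gamma(g_0v)(\cdot-x)$. The last function has $\mu$-integral at most $\varepsilon$. So (5.1) and (3.5) yield

$$r(x,\xi)\le\bar r:=e^{C\varepsilon-S}.\tag{5.5}$$

From $a\le t+v(\cdot-x)$ and $v\le\gamma g_0$ we get

$$I\le tm+\delta\int_Wg_0(w-x)\,dw\le C,\qquad\int_Wa^2d\mu\le2t^2m+2\delta\int g_0v\le C\varepsilon.\tag{5.6}$$

Then (5.4) gives

$$\mathbb ES\ge-C\varepsilon,\qquad\mathbb ES^2\le C\varepsilon I^2+C\int_Wa^2d\mu\le C\varepsilon.\tag{5.7}$$

Since $S\ge-I\ge-C$, we have

$$\bar r\le C,\qquad \bar r\le1-S+C(\varepsilon+S^2),\qquad(\bar r-1)^2\le C(\varepsilon+S^2).\tag{5.8}$$

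Thus $\mathbb E\bar r\le1+C\varepsilon$, while $\mathbb Er\ge1-C\varepsilon$ by (5.2) and (5.4). As $0\le\bar r-r\le C$,

$$\mathbb E(r-1)^2\le2\,\mathbb E(\bar r-1)^2+C\,\mathbb E(\bar r-r)\le C\varepsilon.$$

The first bound in (5.3) completes the proof. ∎

## 6. Proof of Theorem 1

Translate $z$ to $0$. Constants may now also depend on $V$, $z$ and $W_0$. For a window $W$, write $p_k=\mathbb P(|\xi|=k)$.

Suppose first that $\Gamma\to0$, and use Debye units. By Lemma 5, $\gamma\mu$ converges to a positive constant, uniformly on bounded sets. Take $B=B(0,e)$ if $s=0$ and $B=\mathbb R^d$ otherwise. Then $1/\mu(B)\le C\gamma$, so $\varepsilon:=\varepsilon_B\asymp\eta$.

**Proof of (b).** The window is $W=bW_0$ with $b=N^{-1/d}/\ell\asymp\gamma^{1/d}$, and $m\to\mu_V(z)|W_0|$. Put $\zeta=\gamma g(be_1)$, where $e_1$ is a unit vector. This has the order claimed in (b), and $\varepsilon=o(\zeta)$.

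By (5.6), $I\le C\zeta$, so (5.5) gives $r\le1+C\zeta$. Since $\mathbb Er\ge1-C\varepsilon$, it follows that $\mathbb E|r-1|\le C\zeta$. By (5.3), $\mathsf d(W)\le C\zeta$.

For the lower bound, (3.4) gives $a\ge c\zeta$ on $W$. Hence $r\le\exp(C\zeta-c\zeta|\xi|)$. For a large fixed $k$, this is at most $e^{-\zeta}$ when $|\xi|=k$. By (5.2),

$$(k+1)p_{k+1}\le e^{-\zeta}mp_k.$$

The Poisson probabilities $q_k=e^{-m}m^k/k!$ satisfy $(k+1)q_{k+1}=mq_k$. Subtracting gives

$$(1-e^{-\zeta})\,mq_k\le(k+1+m)\,\mathsf d(W).$$

Thus $\mathsf d(W)\ge c\zeta$.

**Proof of (c).** Now $\varepsilon\asymp\gamma$. For $W=B(0,R)$ with $R\le1$, we have $m\varepsilon\asymp R^d$. By Theorem 3, $\mathsf d(W)\to0$ if $R\to0$.

The distance $\mathsf d(W)$ increases with $W$. For the converse, it therefore suffices to show that $\liminf\mathsf d(W)>0$ for each small fixed $R$.

Take $R$ so small that $m\varepsilon\le1/2$ and that (3.4) gives $a\ge\gamma$ on $W$. With constants now depending on $R$, we have $m\asymp1/\varepsilon\to\infty$ and $I\ge\gamma m\ge c$.

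Let $\Phi(n)=\min(1,(n-m)_+/\sqrt m)$. By (5.2), there is $x\in W$ with

$$\mathbb E[r(x,\xi)\Phi(|\xi|)]\ge m^{-1}\mathbb E[|\xi|\Phi(|\xi|-1)].$$

With $S$ associated to this $x$, define

$$G=\sqrt m\,\Big(\frac{|\xi|}m\Phi(|\xi|-1)-(1-S)\Phi(|\xi|)\Big).$$

By (5.5), (5.7) and (5.8), $\mathbb EG\le C\varepsilon\sqrt m\to0$.

Under $\Pi$, we have $\Pi[|\xi|\Phi(|\xi|-1)]=m\Pi[\Phi(|\xi|)]$. Also, the conditional mean of $S$ given $|\xi|$ is $I(|\xi|-m)/m$. By the central limit theorem,

$$\Pi G=I\;\Pi\Big[\frac{|\xi|-m}{\sqrt m}\,\Phi(|\xi|)\Big]\ge c.$$

Finally, $|G|\le1+\big||\xi|-m\big|/\sqrt m+\sqrt m\,|S|$. By (5.4), (5.6) and (5.7), $G$ has bounded second moment under both laws. Cauchy–Schwarz now gives, for large $N$,

$$c\le(\Pi G-\mathbb EG)^2\le2\,\mathsf d(W)\,(\Pi G^2+\mathbb EG^2)\le C\,\mathsf d(W).$$

**Proof of (a).** The total variation distance between two Poisson processes is at most the $L^1$ distance between their intensities. So if $\Gamma\to0$, part (b) and Lemma 5 give convergence in total variation on bounded sets, and hence weak convergence.

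Conversely, suppose that $\Gamma\ge\gamma_0>0$ along a subsequence. Decrease $\gamma_0$ so that $\gamma_0M\le\delta_0$. Use the units $\ell=N^{-1/d}$. Then $\gamma=\Gamma$, $\mu\le M$, and $\mu\to\mu_V(z)$ locally uniformly.

Let $W=B(0,R)$ with $R\le1$, and let $x\in W$. Apply Lemma 6 with coupling $\gamma_0$, background $\mu\mathbf 1_{W^c}$, and a fixed region in which this background has mass at least $2$. By (3.4) and the identity in (3.5),

$$\mu(F)\le C,\qquad F\ge g(\cdot-x)-C,$$

with $C$ independent of $R$, $x$ and large $N$.

Now use (5.1), the remark after Proposition 7, and $\sigma(a)\le1$. For $y\in W$,

$$r(x,\delta_y)\le e^{\gamma(\mu(F)-F(y))}\le e^{\gamma(C-g(x-y))}.$$

For a sufficiently small fixed $R$, this is at most $1/2$. Then (5.2) gives $2p_2\le mp_1/2$.

Weak convergence to the Poisson process of intensity $\mu_V(z)$ would force $2p_2$ and $mp_1$ to have the same positive limit. This is a contradiction. ∎

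## References

[AS] S. Armstrong, S. Serfaty, *Local laws and rigidity for Coulomb gases at any temperature*, Ann. Probab. 49 (2021), 46–121.

[BP] F. Benaych-Georges, S. Péché, *Poisson statistics for matrix ensembles at large temperature*, J. Stat. Phys. 161 (2015), 633–656.

[BL] J. Boursier, T. Leblé, *Existence of a fluid phase for the two-dimensional one-component plasma*, arXiv:2611.17174.

[BF] D. Brydges, P. Federbush, *Debye screening*, Comm. Math. Phys. 73 (1980), 197–246.

[DLP] C. Dworaczek Guera, G. Lambert, L. Peilen, *Mesoscopic transition for β-ensembles at intermediary temperature*, arXiv:2609.25301.

[I] J. Imbrie, *Debye screening for jellium and other Coulomb systems*, Comm. Math. Phys. 87 (1983), 515–565.

[L] G. Lambert, *Poisson statistics for Gibbs measures at high temperature*, Ann. Inst. H. Poincaré Probab. Statist. 57 (2021), 326–350.

[LP] G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.

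[Le] T. Leblé, *Logarithmic, Coulomb and Riesz energy of point processes*, J. Stat. Phys. 162 (2016), 887–923.

[NT] F. Nakano, K. D. Trinh, *Poisson statistics for beta ensembles on the real line at high temperature*, J. Stat. Phys. 179 (2020), 632–649.

[PPT] D. Padilla-Garza, L. Peilen, E. Thoma, *Poisson statistics for Coulomb gases at intermediate temperature regimes*, arXiv:2507.08198.

[SS] D. Schuhmacher, K. Stucki, *Gibbs point process approximation: total variation bounds using Stein's method*, Ann. Probab. 42 (2014), 1911–1951.

[S] S. Serfaty, *Lectures on Coulomb and Riesz gases*, arXiv:2407.21194.

[T] E. Thoma, *A maximum principle for the Coulomb gas: microscopic density bounds, confinement estimates, and high temperature limits*, arXiv:2501.02733.
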